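# W-constraints for every isolated hypersurface singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakalov and Milanov proved that the total descendant potential of a simple singularity is a highest weight vector for a W-algebra. They asked whether their algebra is larger than the Virasoro algebra for other singularities, and how to modify it so that it is. We answer both questions. For a non-simple singularity their algebra is either the Virasoro algebra or commutative. For every isolated hypersurface singularity of Milnor number N we construct a completed W-algebra, freely generated by N fields over a central subalgebra. We prove that the potential satisfies its constraints and is determined by them.

## 1. Introduction

Let $f$ be an isolated hypersurface singularity with Milnor number $N$, miniversal deformation $F$, and a primitive form. The base is a Frobenius manifold with flat coordinates $t^1,\dots,t^N$, unit $e=\partial_1$, Euler field $E$ and grading operator $\theta$. The product does not depend on $t^1$, so we take the base to be $B=\mathbb C\times B_0$, with $B_0$ a small ball. Put
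$$\Sigma=\{\det(E\bullet)=0\},\qquad B'=B\setminus\Sigma .$$

A point $t$ is *generic* if $E\bullet_t$ has distinct eigenvalues $u_1,\dots,u_N$. We call $f$ *nonresonant* if $\theta$ has no eigenvalue in $\frac12+\mathbb Z$. Equivalently, the symmetric intersection form is nondegenerate. Let $\mathcal A_t$ and $\mathcal D=e^{F^{(1)}(t)}\hat S_t^{-1}\mathcal A_t$ be Givental's total ancestor and descendant potentials [G1].

### Previous results

- For simple $f$, Bakalov and Milanov [BM] proved that $a_{(n)}\mathcal D=0$ for $n\ge0$ and $a\in\mathcal W^{\rm pol}$. Here $\mathcal W^{\rm pol}$ is the joint kernel, in the Heisenberg vertex algebra, of the screening operators of the vanishing cycles.
- Liu, Yang and Zhang [LYZ] proved that these constraints determine $\mathcal D$. See [BBCCN] for the relation to higher Airy structures.
- Milanov [M3] extended the representation of [BM] to all $f$. Theorem C shows that, for non-simple $f$, the algebra $\mathcal W^{\rm pol}$ contains only Virasoro or central fields.
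- For general $f$ one has the Virasoro constraints [G1]. At generic $t$ one also has local Virasoro constraints, which are equivalent to the local topological recursion [DOSS, M1]. These determine $\mathcal A_t$, but they are attached to the individual Morse critical points.
- Milanov [M4] proposed that monodromy-invariant holomorphic functions of the periods should give the genus-zero constraints, and left the all-genus problem open. He recently obtained Hirota equations for simple elliptic singularities [M6].

### New results

Let $\mathcal J=\mathcal O_B[t^i_k:k\ge1]$ be the sheaf of differential polynomials on $B$, with derivation $T$ and $t_k^i=T^kt^i$. Give $t^i_k$ weight $k$ and $\hbar$ weight $-2$. In §3 we define a weight-graded sheaf $\mathcal W$ of complete vertex algebras on $B$. It has central fields $c^1,\dots,c^\nu$ of weight zero, and $\nu=0$ if $f$ is nonresonant. Put $c^j_k=T^kc^j$ and $\mathfrak m=(\hbar,c^j_k)$.

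**Theorem A.** For every $f$ there are weight-zero sections $w^1,\dots,w^N\in\mathcal W(B)$ with $w^i\equiv t^i \bmod\mathfrak m$. They generate $\mathcal W$ freely: in each weight, the ordered substitution $t^i_k\mapsto T^kw^i$ is an isomorphism of sheaves
$$\mathcal J[[\hbar,c^j_k]]\longrightarrow\mathcal W.$$
If $f$ is simple, $\mathcal W(B)$ contains the $\hbar$-homogenization of $\mathcal W^{\rm pol}$.

Let $s_k=q_k+\delta_{k1}e$ be the dilaton-shifted variables, with $\deg s_k=1$ and $\deg\hbar=2$. Let $\mathcal R$ be the ring of series in $\hbar,s$ whose homogeneous components are polynomials. A *potential* is a series $Z=e^{\Phi/\hbar}$, where $\Phi\in\mathcal R$ has no terms of degree less than 3. In §4 we attach to each section $a$ a field $X(a,\lambda)$, depending on $t$, with modes $a_{(n)}$.

**Theorem B.** Let $t$ be generic, or let $f$ be nonresonant and $t\in B$ be arbitrary.

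1. The modes define a representation of $\mathcal W(B)$, in the contour-integral sense of §4, on a space containing $\mathcal A_t$.
2. We have $a_{(n)}\mathcal A_t=0$ for all $a\in\mathcal W(B)$ and $n\geq 0$.
3. A potential annihilated by all $w^i_{(n)}$, $n\ge0$, equals $\mathcal A_t$ up to a factor independent of $s$.
4. If $f$ is nonresonant, there are no further constraints of this kind. Every section over $B'$ of the completed Heisenberg sheaf $\mathcal F$ of §3 that satisfies (2) for all generic $t$ belongs to $\mathcal W(B)$.

Conjugation by $\hat S_t$ gives the corresponding statements for $\mathcal D$. For simple $f$ and polynomial $a$, the conjugated operators are those of [BM], by [BM, Lemma 6.11]. Thus Theorems A and B contain the main theorem of [BM]. In the nonresonant case, uniqueness also holds at the non-semisimple point $t=0$.

**Theorem C.** Let $f$ be non-simple. If the intersection form is nondegenerate, $\mathcal W^{\rm pol}$ is the Virasoro vertex algebra. Otherwise it is the commutative vertex algebra generated by the radical of the form.

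The generators $w^i$ come from a cohomological argument, and we do not obtain closed formulas for them.

Several ideas are borrowed. The use of holomorphic functions of periods comes from [M4], and $\hbar$-adic localization of vertex algebras appears in [AKM]. Reduction to $A_2$ outside a set of high codimension was used in [M2]. The local argument in §5 follows [BM], and the uniqueness argument is of the kind used in [LYZ, BBCCN].

## 2. Periods

### Facts used

Let $H$ be the space of flat vector fields, with the residue pairing $(\ ,\ )$. The operator $E\bullet$ is symmetric and $\theta$ is skew. Consider sequences $\alpha=(I^{(k)}_\alpha)$ of $H$-valued germs on $B'$, and the equations
$$\partial_iI^{(k)}=-\partial_i\bullet I^{(k+1)},\tag{1}$$
$$-E\bullet I^{(k+1)}=(\theta-k-\tfrac12)I^{(k)}.\tag{2}$$
For fixed $t$, write $I^{(k)}(\lambda)$ for the value at $t-\lambda e$. Then $\partial_\lambda I^{(k)}=I^{(k+1)}$, and the left side of (2) becomes $(\lambda-E\bullet_t)I^{(k+1)}(\lambda)$.

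We use the following known facts.

**(F0)** ([G2], [BM, §4], [M4, §1].) The solutions indexed by $k\in\mathbb Z$ form a local system $\mathfrak h$ of rank $N$, which period integrals identify with the Milnor homology. The solutions indexed by $k\ge0$ form a local system $V$ of rank $N$, freely determined by the value of $I^{(0)}$ at a point. The form
$$(\alpha|\gamma)=-(I_\alpha^{(0)},E\bullet I^{(0)}_\gamma)$$
is constant and nondegenerate on $V$. It pulls back to the intersection form on $\mathfrak h$, and vanishing cycles have square 2. In the nonresonant case $\mathfrak h=V$.

**(F1)** ([G2].) Let $t$ be generic and let $\beta$ vanish at $\lambda=u_i$. For every $k$, the function $(\lambda-u_i)^{k+1/2}I^{(k)}_\beta$ is holomorphic in $(t,\lambda)$ there. Its value at $u_i$ is a nonzero multiple of the idempotent $\partial/\partial u_i$.

**(F2)** ([G2], [M2].) The series $\mathcal A_t$ is tame, and hence is a potential. Its correlators extend holomorphically to $B$.

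**(F3)** ([M1, proof of Theorem 1.1].) In the situation of (F1), the local Virasoro field of $\beta$, applied to $\mathcal A_t$, is regular at $u_i$. Up to a factor $\hbar$, this is the field $X(x_\beta^2,\lambda)$ of §4.

### The local system $L$

In the resonant case the periods do not give coordinates on $B'$, so we enlarge $\mathfrak h$. At a base point, choose a complement to the image of $\mathfrak h$ in $V$. Extend its elements to $k<0$ by integrating (1), with zero initial values at the base point. The forms being integrated are closed, by (1) and the symmetry of $\partial_j(\partial_i\bullet)$ in $i,j$.

Let $L$ be the direct sum of $\mathfrak h$ and the space of these sequences. Its elements satisfy (1) for all $k$ and (2) for $k\ge0$. Pull back the form from $V$, and put $K=\ker(L\to V)$.

Near a generic point of $\Sigma$, the system for $I^{(0)}$ has a logarithmic pole whose residue has rank one and trace $-\frac12$. So its holomorphic solutions form a hyperplane. By (F1) they are orthogonal to the vanishing cycle $\beta$. Using (1), we obtain:

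> If $\alpha\in L$ and $(\alpha|\beta)=0$, then every $I_\alpha^{(k)}$ is holomorphic near that point.

Hence the local monodromy is the reflection $r_\beta$. Such loops generate $\pi_1(B')$. Therefore $L$ is a local system, and the monodromy of $K$ and of $L/\mathfrak h$ is trivial.

Locally uniformly on $B'$ we have
$$|I^{(-k)}_\alpha|\le C^{k+1}/k!\qquad(k\ge0).\tag{3}$$
For $\mathfrak h$ this follows from (2). The added sequences are iterated integrals, so they satisfy it too.

Put $p_\alpha=-(I^{(-1)}_\alpha,e)$. By (1), $dp_\alpha=I^{(0)}_\alpha$. Thus $p_\kappa$ is constant for $\kappa\in K$. For any splitting $L=V'\oplus K$, the map $p:B'\to V'^*$ is a multivalued local isomorphism.

### The propagator

For fixed $t$ and $\alpha,\gamma\in L$, define (compare [M5])
$$P_{\alpha\gamma}(\lambda,\mu)=\partial_\mu\frac{(I^{(0)}_\alpha(\lambda),(\mu-E\bullet)I^{(0)}_\gamma(\mu))}{\lambda-\mu}
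=\frac{\big(I^{(0)}_\alpha(\lambda),(\frac{\lambda+\mu}2-E\bullet+(\lambda-\mu)\theta)I^{(0)}_\gamma(\mu)\big)}{(\lambda-\mu)^2}.$$
This is symmetric under $(\alpha,\lambda)\leftrightarrow(\gamma,\mu)$. By (2), the last numerator is $(\alpha|\gamma)+O((\lambda-\mu)^2)$. We can therefore set
$$P^{kl}_{\alpha\gamma}(\lambda)=\partial_\lambda^k\partial_\mu^l\big(P_{\alpha\gamma}-(\alpha|\gamma)(\lambda-\mu)^{-2}\big)\big|_{\mu=\lambda}.$$

For $\gamma\in\mathfrak h$ we claim that
$$P_{\alpha\gamma}=S_{\alpha\gamma}:=\sum_{k\ge0}(-1)^{k+1}(I^{(k+1)}_\alpha(\lambda),I^{(-k)}_\gamma(\mu))\tag{4}$$
in two senses: analytically, when $\mu$ stays in a compact set and $|\lambda|$ is large; and $(\mu-u_i)$-adically, when $\gamma$ vanishes at $u_i$.

Indeed, put $m_k=(I^{(k)}_\alpha(\lambda),(\mu-E\bullet)I^{(-k)}_\gamma(\mu))$. Equation (2) gives
$$(\lambda-\mu)(I^{(k+1)}_\alpha(\lambda),I^{(-k-1)}_\gamma(\mu))=-m_k-m_{k+1}.$$
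We have $m_k\to0$, by (3) and Cauchy's estimates in the first case and by (F1) in the second. So the sum with signs $(-1)^{k+1}$ telescopes to $m_0$. Dividing by $\lambda-\mu$ and differentiating in $\mu$ gives (4).

### Local models

Call $b\in B$ *elementary* if the fibre $F(b,\cdot)=0$ is smooth or has singularity type $A_1$, $2A_1$ or $A_2$. Let $\Xi$ be the set of all other points.

**Lemma 1.**

(a) The set $\Xi$ is analytic, of codimension at least 3.

(b) Let $b$ be elementary. Let $G$ be the group generated by the reflections in the cycles vanishing at $b$, and choose a $G$-invariant splitting $L=V'\oplus K$. Then $p$ identifies a neighbourhood of $b$ with $\tilde U/G$, where $\tilde U\subset V'^*$ is a neighbourhood of a $G$-fixed point $\tilde b$. The discriminant corresponds to the mirrors.

*Proof.* (a) The set $\Xi$ is the locus where $0$ is an eigenvalue of $E\bullet$ of multiplicity at least 3, so it is analytic. Near a general point $b$ of a component, the singular points of the fibre move holomorphically along the component, with constant corank and Milnor number.

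The Kodaira–Spencer map sends $T_bB$ onto the sum of their Jacobian algebras. Apply the splitting lemma with parameters. A vector tangent to the component maps to zero at a point of type $A_k$, which imposes $k$ conditions. At a point of corank at least 2 it maps into the cube of the maximal ideal, which imposes at least 3 conditions. In total there are at least 3 conditions.

(b) Let $y=(y^1,\dots,y^N)$ be basic invariants of $G$, including the linear ones. The map $y\circ p$ is single-valued near $b$ off $\Sigma$, and is bounded near generic points of $\Sigma$. It therefore extends holomorphically. By (F0), $\det(\partial p/\partial t)^2\det(E\bullet)$ is a nonzero constant. So the Jacobian $J$ of $y\circ p$ satisfies
$$J^2\det(E\bullet)=\text{const}\cdot\prod_{\beta>0}p_\beta^2,$$
where the product is over the positive roots of $G$.

Restrict to the line $b-\lambda e$. Near a singular point of type $A_{h-1}$, write $F(b,\cdot)=z_0^h+z_1^2+\dots+z_{2l}^2$. Up to a constant, $p_\beta$ is $\partial_\lambda^l$ of the integral of the primitive form over the thimble of $\beta$. The primitive form does not vanish. By homogeneity, the leading term of $p_\beta$ is therefore a nonzero multiple of $(\zeta-\zeta')\lambda^{1/h}$, where $\zeta\ne\zeta'$ are $h$-th roots of unity.

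This singular point thus contributes order $h-1$ to the product. It contributes the same order to $\det(E\bullet)$. Hence $J(b)\neq0$, and the displayed identity matches $\Sigma$ with the mirrors. ∎

## 3. The W-algebra

### The completed Heisenberg sheaf

Take variables $x_{\alpha,k}$ of weight $k\ge0$, linear in $\alpha\in L$. Put $x_\alpha=x_{\alpha,0}$ and $Tx_{\alpha,k}=x_{\alpha,k+1}$. For a basis $\kappa_1,\dots,\kappa_\nu$ of $K$, put $c^j=x_{\kappa_j}-p_{\kappa_j}$.

Given a splitting and an open set $\Omega\subset V'^*$, let $\mathcal F(\Omega)$ be the span of the weight-homogeneous elements of
$$\mathcal O(\Omega)[x_{\alpha,k}:\alpha\in V',\,k\ge1][[\hbar,c_k^j]].$$
In a fixed weight and modulo $\mathfrak m^n$, this is a free $\mathcal O(\Omega)$-module of finite rank. Define
$$Y(a,\zeta)a'=\mathrm{mult}\circ(e^{\zeta T}\otimes1)\exp\Big(\hbar\sum(\alpha|\gamma)\frac{(-1)^k(k+l+1)!}{\zeta^{k+l+2}}\,\partial_{\alpha,k}\otimes\partial_{\gamma,l}\Big)(a\otimes a').\tag{5}$$
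Here $\alpha,\gamma$ run over a basis of $L$, and $\partial_{\alpha,k}=\partial/\partial x_{\alpha,k}$.

On polynomials this is the Heisenberg vertex algebra of level $\hbar$. Modulo $\mathfrak m^n$, each product $a_{(k)}a'$ is a bidifferential operator. So the vertex algebra axioms extend from polynomials to $\mathcal F/\mathfrak m^n$. This is the meaning of "complete vertex algebra".

Changes of splitting and monodromy transformations act by Taylor's formula and preserve (5). Pulling back by $p$ gives a sheaf $\mathcal F$ on $B'$. A section $a$ of $\mathfrak m^n\mathcal F$ has a *leading term*
$$\sigma_n(a)\in\mathbb C[\hbar,c^j_k]_n\otimes\mathcal J|_{B'},$$
where the subscript denotes polynomial degree $n$.

For germs of a fixed weight at $z\in V'^*$, write $a_m\to a$ if, for every $n$, the coefficients of $a_m-a$ modulo $\mathfrak m^n$ eventually vanish to order $n$ at $z$. This notion is independent of the splitting, and all products are continuous for it.

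### Ordered substitution

Let $y^1,\dots,y^N\in\mathcal F(\Omega)$ have weight zero, with reduction $\bar y:\Omega\to\mathbb C^N$ modulo $\mathfrak m$. Order the variables $\tau^i_k$ $(k\ge0)$, placing the $\tau^i_0$ last. For an ordered monomial, replace each $\tau^i_k$ by the operator $(T^ky^i)_{(-1)}$ and apply the result to $1$. Extend linearly over $\mathbb C[\hbar,c^j_k]$, and call this map $\varphi_y$.

**Lemma 2.** The map $\varphi_y$ extends to weight-homogeneous series in $\hbar,c^j_k$ whose coefficients are holomorphic in $\tau_0$ near $\bar y(\Omega)$ and polynomial in the other $\tau_k$. Modulo $\mathfrak m^n$ it is a differential operator along $\bar y$ of finite order. On leading terms it is the pullback $\tau^i_k\mapsto T^k\bar y^i$. Every germ of $\varphi_y(g)$ is a limit of germs $\varphi_y(g_m)$ with $g_m$ polynomial.

*Proof.* Work in weight zero modulo $\mathfrak m^n$. There $y^i_{(-1)}=\bar y^i+D^i$, where $D^i$ is a differential operator of finite order that raises the $\mathfrak m$-adic degree.

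Expand a product of $M$ operators of the form $y^i_{(-1)}-\bar y^i(z)$. A nonzero term has fewer than $n$ factors $D^i$, and its other factors vanish at $z$. So the product, applied to $1$, vanishes at $z$ once $M$ exceeds a bound independent of $z$.

For a polynomial $g(\tau_0)$, Taylor's formula at $\bar y(z)$ now gives
$$\varphi_y(g)\equiv\sum_I C_I\cdot(\partial^Ig)\circ\bar y \pmod{\mathfrak m^n}.$$
The sum is finite, and the $C_I$ are holomorphic and independent of $g$. Use this formula for holomorphic $g$, and then apply the operators with $k\ge1$. For the last assertion, take Taylor polynomials. ∎

For a vanishing cycle $\beta$, let $\mathcal V_\beta$ be the polynomial vertex algebra over $\mathbb C[\hbar]$ generated by $x_\beta^2$ and the $x_\alpha$ with $\alpha\perp\beta$. It is the tensor product of a Virasoro algebra and the Heisenberg algebra of $\beta^\perp$. At $\hbar=1$ it is the kernel of the screening operator of $\beta$ [BM, Lemma 8.1].

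Take a splitting in which $V'$ has a basis $\beta,\alpha_2,\dots,\alpha_N$ with $\alpha_i\perp\beta$. The Poincaré–Birkhoff–Witt theorem gives
$$\mathcal V_\beta=\varphi_y(\text{polynomials}),\qquad y=(x_\beta^2,x_{\alpha_2},\dots,x_{\alpha_N}).\tag{6}$$

**Definition.** For open $U\subset B$, let $\mathcal W(U)$ be spanned by the homogeneous $a\in\mathcal F(U\setminus\Sigma)$ with the following property. At every point $b\in U$ of type $A_1$, with vanishing cycle $\beta$, the pullback of $a$ to $\tilde U$ extends holomorphically across the mirror, and its germ at $\tilde b$ is a limit of elements of $\mathcal V_\beta$.

By continuity, $\mathcal W$ is closed under all products and under $\mathfrak m$-adic limits. A typical local section is
$$\varphi_y(g)=g(x_\beta^2)+2\hbar\, x_\beta x_{\beta,2}\,g''(x_\beta^2)+O(\hbar^2),$$
where $g$ is a holomorphic function of one variable.

**Lemma 3.**

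(a) If $a\in\mathcal W(U)\cap\mathfrak m^n\mathcal F$, then $\sigma_n(a)$ has coefficients in $\mathcal J(U)$.

(b) Near an elementary point, every homogeneous section of $\mathbb C[\hbar,c^j_k]_n\otimes\mathcal J$ is the leading term of a section of $\mathcal W$.

*Proof.* (a) By Hartogs' theorem it suffices to treat a point $b$ of type $A_1$. By (6), $a=\lim\varphi_y(g_m)$ at $\tilde b$, with $g_m$ polynomial. By Lemma 1, the $\bar y^i$ are coordinates at $b$.

In each weight, the pullback $\pi^*$ of differential polynomials from $B$ to $\tilde U$ is an injection of finite $\mathcal O_{B,b}$-modules. By Artin–Rees and Krull's theorem, it is a homeomorphism onto a closed submodule.

Let $g_{m,j}$ be the part of $g_m$ of degree $j$ in $\hbar,c$. The degree-$j$ part of $\varphi_y(g_m)$ is $\pi^*g_{m,j}$ plus differential operators applied to the $g_{m,j'}$ with $j'<j$. By induction, $g_{m,j}\to0$ for $j<n$. Hence $\pi^*g_{m,n}\to\sigma_n(a)$, and $\sigma_n(a)$ lies in the image of $\pi^*$.

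(b) The basic invariants $y^i$ of $G$ have degree at most 3. For each root $\beta$ they are even in $x_\beta$. So each has the form $Q_0+Q_1x_\beta^2$, where $Q_0,Q_1$ are polynomials in the $x_\alpha$ with $\alpha\perp\beta$. Thus $y^i\in\mathcal V_\beta$ for every root $\beta$ of $G$.

By Lemma 2, $\varphi_y(g)$ is a $G$-invariant section on $\tilde U$, and all its germs are limits of elements of each $\mathcal V_\beta$. It therefore descends to a section of $\mathcal W$. Since the $y^i$ are coordinates on $B$, every leading term occurs. ∎

### Proof of Theorem A

Scheja's theorem [Sch] states that removing an analytic subset of codimension at least 3 from a complex manifold does not change $H^1(\mathcal O)$. Since $B$ is Stein, Lemma 1 gives
$$H^1(B\setminus\Xi,\mathcal O)=0.$$

Let $\mathcal W^n$ be the weight-zero part of $\mathcal W\cap\mathfrak m^n\mathcal F$. By Lemma 3, on $B\setminus\Xi$ the sheaf $\mathcal W^n/\mathcal W^{n+1}$ is a finite direct sum of copies of $\mathcal O$, and $\mathcal W^0/\mathcal W^1=\mathcal O$. Hence $t^i$ lifts successively to compatible sections of $\mathcal W^0/\mathcal W^n$ over $B\setminus\Xi$.

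Their limit is a section $w^i\in\mathcal F(B')$. Near each point of type $A_1$, and for each $n$, it agrees modulo $\mathfrak m^n$ with a local section of $\mathcal W$. So $w^i\in\mathcal W(B)$.

Apply Lemma 2 to $w$ in the charts on $B'$. The resulting maps $\varphi_w$ glue, because they agree on polynomials and are continuous. Applying the lemma on $\tilde U$ at points of type $A_1$ shows that $\varphi_w$ takes values in $\mathcal W$. It is the identity on leading terms, so it is injective. It is surjective by Lemma 3(a) and successive approximation.

Finally, let $f$ be simple. Then $\mathcal W^{\rm pol}$ is spanned by elements of fixed conformal weight and fixed parity in $x$. Homogenize such an element using $\deg x_{\alpha,k}=1$ and $\deg\hbar=2$. The result is weight-homogeneous and monodromy invariant, and by (6) it lies in every $\mathcal V_\beta$. So it belongs to $\mathcal W(B)$. ∎

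## 4. The representation

Fix $t$ as in Theorem B. In the resonant case we need auxiliary variables $\eta_k\in(L/\mathfrak h)^*$, $k\ge0$, of degree one. Potentials do not depend on them. In the nonresonant case they are absent.

By (4), the functional $\gamma\mapsto P_{\alpha\gamma}-S_{\alpha\gamma}$ defines a function $d_\alpha(\lambda,\mu)\in(L/\mathfrak h)^*$ that is single-valued in $\mu$. It is holomorphic at $\mu=u_i$, since every class in $L/\mathfrak h$ has a representative orthogonal to the vanishing cycle there. So for each $\rho$ it is holomorphic on $|\mu|\le\rho$ once $|\lambda|$ is large. Write $d_\alpha=\sum_k d_{\alpha,k}(\lambda)\mu^k/k!$.

Let $\langle v,\partial_s\rangle$ denote the derivative in the direction $v$. Put
$$x_\alpha^-(\lambda)=\sum_{k\ge0}(I^{(-k)}_\alpha(\lambda),s_k)+\sum_{k\ge0}\eta_k(\alpha)\frac{\lambda^k}{k!},$$
$$x_\alpha^+(\lambda)=\hbar\sum_{k\ge0}(-1)^{k+1}\langle I^{(k+1)}_\alpha(\lambda),\partial_{s_k}\rangle+\hbar\sum_{k\ge0}\langle d_{\alpha,k}(\lambda),\partial_{\eta_k}\rangle .$$
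Then $[x^+_\alpha(\lambda),x^-_\gamma(\mu)]=\hbar P_{\alpha\gamma}(\lambda,\mu)$ when $|\lambda|$ is sufficiently large in terms of $\mu$. Also $x_\kappa^+=0$ for $\kappa\in K$.

For a germ $a$ of $\mathcal F$ at $t-\lambda e$, define
$$X(a,\lambda)=\Big[e^{\sum(\partial_\lambda^kx^-_\alpha)\partial_{\alpha,k}}\;e^{\sum(\partial_\lambda^kx^+_\alpha)\partial_{\alpha,k}}\;e^{\frac\hbar2\sum P^{kl}_{\alpha\gamma}\partial_{\alpha,k}\partial_{\gamma,l}}\,a\Big]_{x_{\alpha,k}=\partial_\lambda^kp_\alpha(\lambda)}.\tag{7}$$
For polynomial $a$ this is the Wick formula of [BM, §6.3], with the generating fields multiplied by $\hbar^{1/2}$. The term $p_\alpha$ is the dilaton shift.

Let $Z$ be a potential. The operators $Z^{-1}x^\pm_\alpha Z$ raise degree. So each degree of $Z^{-1}X(a,\lambda)Z$ involves only finitely many derivatives of finitely many coefficients of $a$. The $\eta$-derivatives do not contribute. Each coefficient is a finite sum, because $\Phi\in\mathcal R$.

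Formula (7) is independent of the basis of $L$. Hence, for $a\in\mathcal F(B')$, these coefficients are single-valued holomorphic functions on $\mathbb C\setminus\{u_1,\dots,u_N\}$.

Define $X(a,\lambda;a',\mu)$ by applying (7) to both factors of $a\otimes a'$, placing all $x^-$ to the left of all $x^+$, and inserting
$$\exp\Big(\hbar\sum\partial_\lambda^k\partial_\mu^lP_{\alpha\gamma}(\lambda,\mu)\,\partial_{\alpha,k}\otimes\partial_{\gamma,l}\Big).$$
This expression is symmetric in $(a,\lambda)$ and $(a',\mu)$. The polar part of $P$ gives the contractions in (5), so its Laurent expansion on the diagonal is $X(Y(a,\lambda-\mu)a',\mu)$. Wick's theorem gives
$$X(a,\lambda)X(a',\mu)=X(a,\lambda;a',\mu)\tag{8}$$
whenever the commutators involved converge to $\hbar P$.

### Proof of Theorem B(1)

Let $\mathcal E$ be the ring of series in $\hbar,s,\eta$ with the following property. In each degree there is a $C$ such that the coefficient of a monomial whose variables have indices $k_1,\dots,k_n$ is bounded by
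$$C^{1+\sum k_j}\big/\textstyle\prod k_j!.$$

By (3), multiplication by $x^-_\alpha(\lambda)$ or its derivatives preserves $\mathcal E$. For every $\rho$, Cauchy's estimates bound the $k$-th coefficients of $x_\alpha^+(\lambda)$, and of each of its derivatives, by $O(k!\rho^{-k})$ once $|\lambda|$ is large.

So for $v\in\mathcal EZ$, each degree of $Z^{-1}X(a,\lambda)v$ converges for large $|\lambda|$. It satisfies bounds of the same type, locally uniformly in $\lambda$. We can therefore define operators on $\mathcal EZ$ by
$$a_{(n)}v=\frac1{2\pi i}\oint\lambda^nX(a,\lambda)v\,d\lambda,$$
using a sufficiently large circle in each degree.

The same estimates justify (8) when $|\lambda|$ is sufficiently large in terms of $\mu$. In each degree, the right side of (8) applied to $v$ is meromorphic for all large $|\lambda|,|\mu|$, with poles only on the diagonal. Cauchy's theorem gives the Borcherds identity in contour form: for $g=\lambda^m\mu^n(\lambda-\mu)^k$ with $m,n,k\in\mathbb Z$,
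$$\oint\!\!\oint_{|\lambda|\gg|\mu|}gX(a,\lambda)X(a',\mu)v-\oint\!\!\oint_{|\mu|\gg|\lambda|}gX(a',\mu)X(a,\lambda)v
=\oint\operatorname*{Res}_{\lambda=\mu}\,gX(Y(a,\lambda-\mu)a',\mu)v.$$
Each integral here is normalized by $1/2\pi i$. This is the representation property asserted in B(1); the fields may have essential singularities at infinity. In particular,
$$[a_{(m)},a'_{(n)}]=\sum_{j\ge0}\binom mj(a_{(j)}a')_{(m+n-j)},$$
and the sum is finite in each degree. ∎

For a potential $Z$, the equations $a_{(n)}Z=0$, $n\ge0$, say exactly that all coefficients of $Z^{-1}X(a,\lambda)Z$ are entire.

## 5. Constraints, uniqueness and maximality

### Proof of Theorem B(2)

First let $t$ be generic, and put $Z=\mathcal A_t$. Fix $u=u_i$, with vanishing cycle $\beta$. We show that $X(a,\lambda)Z$ is *regular*, meaning that its expansion has no negative powers of $\lambda-u$.

*Step 1: the Virasoro algebra generated by $x_\beta^2$.* By (F1), each mode of $X(x_\beta,\lambda)$ at $u$ preserves $\mathcal RZ$. In each degree, this field applied to a given vector has a pole of finite order. By the adic form of (4), equation (8) holds for the fields generated by $x_\beta$, expanded in $|\lambda-u|>|\mu-u|$.

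Let $\ell,\ell'$ be elements of the Virasoro algebra such that $X(\ell,\lambda)Z$ and $X(\ell',\lambda)Z$ are regular. For large $n$,
$$(\lambda-\mu)^nX(\ell,\lambda)X(\ell',\mu)Z=(\lambda-\mu)^nX(\ell',\mu)X(\ell,\lambda)Z.$$
The left side has no negative powers of $\mu-u$, and the right side has none of $\lambda-u$. Differentiating in $\lambda$ and setting $\lambda=\mu$ shows that every $X(\ell_{(k)}\ell',\mu)Z$ is regular. The generator is regular by (F3), so the whole Virasoro algebra is.

*Step 2: the algebra $\mathcal V_\beta$.* It is spanned by products $a'\ell$, where $\ell$ is as in Step 1 and $a'$ is a polynomial in the $x_{\alpha,k}$ with $\alpha\perp\beta$. For such $\alpha$, the periods are holomorphic at $u$. The closed formula for $P$ then shows that $X(a',\lambda)$, acting on $\mathcal RZ$, has holomorphic coefficients there.

By (F1), the series $S_{\alpha\beta}$ and its derivatives converge $(\lambda-u)$-adically on the diagonal. So (4) and Wick's theorem give
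$$X(a'\ell,\lambda)Z=X(a',\lambda)X(\ell,\lambda)Z,$$
which is regular by Step 1.

*Step 3: limits.* Let $a\in\mathcal W(B)$ be homogeneous. At the point $\tilde b$ over $b=t-ue$, write $a=\lim a_m$ with $a_m\in\mathcal V_\beta$.

Fix a coefficient of $Z^{-1}X(a-a_m,\lambda)Z$. It is a finite linear combination of derivatives of coefficients of $a-a_m$, evaluated at $p(t-\lambda e)$. The orders of the derivatives and the multipliers are independent of $m$, and the multipliers are meromorphic in $\sqrt{\lambda-u}$. Since $p(t-\lambda e)-\tilde b=O(|\lambda-u|^{1/2})$, this coefficient is bounded at $u$ for large $m$. Together with Step 2, this shows that $X(a,\lambda)Z$ is regular.

Regularity at every $u_i$ proves B(2) for generic $t$. The remaining points follow by continuity, using (F2). ∎

### Proof of Theorem B(3)

Suppose $Z=e^{\Phi/\hbar}$ and $Z'=e^{\Phi'/\hbar}$ both satisfy the constraints and $\Phi-\Phi'$ depends on $s$. Let $\psi$ be its lowest homogeneous component that does, of degree $d$. Let $\psi_k$ be the $H$-valued gradient of $\psi$ with respect to $s_k$. Only finitely many $\psi_k$ are nonzero.

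Compare $Z^{-1}X(w^i,\lambda)Z$ with the same expression for $Z'$. A term of (7) with a factor $\hbar^g$, with $j$ factors $x^-$, and with $m\ge1$ factors $x^+$ contributes to the difference in degrees at least $d+m-2+j+2g$. So only $m=1$, $j=g=0$ contributes in degree $d-1$.

Call this part of the difference $v^i(\lambda)$, and put $v=\sum v^i\partial_i$. It is entire. Since $w^i\equiv t^i$, $dp_\alpha=I^{(0)}_\alpha$ and $x_\kappa^+=0$ for $\kappa\in K$, we get
$$(I^{(0)}_\alpha(\lambda),v(\lambda))=\sum_k(-1)^{k+1}(I^{(k+1)}_\alpha(\lambda),\psi_k)\qquad(\alpha\in V).\tag{9}$$

Suppose $t$ is generic. Take the largest $k$ with $\psi_k\ne0$, and let $\alpha$ be the cycle vanishing at $u_i$. By (F1), the left side of (9) is $O(|\lambda-u_i|^{-1/2})$. The coefficient of $(\lambda-u_i)^{-k-3/2}$ on the right is a nonzero multiple of $(\partial/\partial u_i,\psi_k)$. So these pairings vanish for all $i$, and $\psi_k=0$. This is a contradiction.

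Suppose $f$ is nonresonant and $t$ is arbitrary. By (2), $I^{(k+1)}=M_k(\lambda)I^{(0)}$, where
$$M_k(\lambda)=\lambda^{-k-1}\Big(\prod_{j=0}^k(\theta-j-\tfrac12)+O(\lambda^{-1})\Big).$$
The leading coefficient is invertible. By (9), $v=\sum_k(-1)^{k+1}M_k^{\mathsf T}\psi_k$. This is entire and tends to zero at infinity, so it vanishes. The smallest $k$ with $\psi_k\neq0$ gives a contradiction. ∎

### Proof of Theorem B(4)

Here $\mathfrak m=(\hbar)$. Fix a generic $t$, put $Z=\mathcal A_t$, and set
$$\xi^i(\lambda)=Z^{-1}X(w^i,\lambda)Z\bmod\hbar.$$
By B(2), the formal curve $\xi$ has entire coefficients. Modulo $\hbar$, formula (7) conjugated by $Z$ is ordinary substitution. Hence for $a\in\mathcal F(B')$,
$$Z^{-1}X(a,\lambda)Z\equiv\sigma_0(a)(\xi,\partial_\lambda\xi,\partial_\lambda^2\xi,\dots)\pmod\hbar.$$

By (2), $I^{(-k)}=N_k(\lambda)I^{(0)}$, where $N_k$ is a matrix polynomial of degree $k$ with invertible leading coefficient. Therefore
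$$\xi=t-\lambda e+\sum_kN_k(\lambda)^{\mathsf T}s_k+O(s^2).$$

Suppose $\sigma_0(a)$ involves jets of order at most $m$, and set $s_k=0$ for $k>m$. Consider the formal map
$$(s_0,\dots,s_m)\mapsto\big(\partial_\lambda^j(\xi-t+\lambda e)\big)_{0\le j\le m}.$$
It has entire coefficients. Its linear part is block triangular, with constant invertible diagonal blocks. So its inverse also has entire coefficients.

If $a$ satisfies the constraints, it follows that all Taylor coefficients of $\sigma_0(a)$ at the jet $(t-\lambda e,-e,0,\dots)$ are entire in $\lambda$. Thus the coefficients of the differential polynomial $\sigma_0(a)$ are entire on every generic line. Cauchy's formula in $\lambda$ extends them holomorphically to $B$.

Now $\hbar^{-1}\big(a-\varphi_w(\sigma_0(a))\big)$ also satisfies the constraints. Iterating gives $a\in\mathcal W(B)$. ∎

**Remark (other Frobenius manifolds).** Let $t$ be a point of any conformal Frobenius manifold at which $E\bullet$ has distinct eigenvalues. Let $B$ be a thin tube around the line $t+\mathbb Ce$. Define periods by (1) and (2), and vanishing cycles by Givental's expansion. Then (F1), tameness and (F3) still hold [M1, §1.2]. The discriminant is a disjoint union of smooth sheets, so Lemma 1 follows from (F1), with $\Xi=\emptyset$. The proofs of Theorems A and B therefore apply on this tube, with nonresonance defined by $\theta$. This includes the quantum cohomology of $\mathbb P^2$, the case considered in [M4].

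## 6. Proof of Theorem C

Work at $\hbar=1$ in $\mathbb C[x_{\alpha,k}:\alpha\in\mathfrak h]$. Let $\mathfrak h_0$ be the radical, $\bar{\mathfrak h}=\mathfrak h/\mathfrak h_0$, $\Gamma$ the monodromy group, and $\Delta$ the set of vanishing cycles.

We use two classical facts.

- The set $\Delta$ spans $\mathfrak h$, is a single $\Gamma$-orbit, and is infinite when $f$ is not simple [AGV].
- Deligne's lemma [De, §4.4]: in a nondegenerate quadratic space, consider a spanning set of vectors of square 2 that forms one orbit under the group generated by its reflections. That group is finite or Zariski dense in the orthogonal group.

**Step 1: a dichotomy.** One of the following holds.

(i) Every $\beta\in\Delta$ is congruent modulo $\mathfrak h_0$ to infinitely many elements of $\Delta$.

(ii) The image of $\Delta$ is Zariski dense in $\mathbb P(\mathfrak h)$.

If $\Gamma$ has finite image in $O(\bar{\mathfrak h})$, then (i) holds. Otherwise its Zariski closure $\bar\Gamma$ maps onto $O(\bar{\mathfrak h})$. The kernel is an $O(\bar{\mathfrak h})$-submodule of $\operatorname{Hom}(\bar{\mathfrak h},\mathfrak h_0)$, so it equals $\operatorname{Hom}(\bar{\mathfrak h},\mathfrak h_1)$ for some $\mathfrak h_1\subset\mathfrak h_0$.

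By complete reducibility, $\mathfrak h_0/\mathfrak h_1$ has an invariant complement in $\mathfrak h/\mathfrak h_1$. This complement contains the image of every $1-r_\beta$, and hence the image of $\Delta$. So $\mathfrak h_1=\mathfrak h_0$. Then $\bar\Gamma$ is transitive on the vectors of square 2, which gives (ii).

**Step 2: top-degree parts.** By (6), the part of highest polynomial degree of an element of $\mathcal W^{\rm pol}$ lies in
$$A=\bigcap_{\beta\in\Delta}A_\beta,\qquad A_\beta=\mathbb C[\,T^k(x_\beta^2),\ x_{\alpha,k}:\alpha\perp\beta,\ k\ge0\,].$$
If $\mathfrak h_0=0$, let $Q=\frac12\sum x_{\alpha_i}^2$ be the Virasoro element, where the $\alpha_i$ are an orthonormal basis. We will show that
$$A=\mathbb C[T^kQ:k\ge0]\ \text{ if }\mathfrak h_0=0,\qquad A=\mathbb C[x_{\kappa,k}:\kappa\in\mathfrak h_0]\ \text{ if }\mathfrak h_0\ne0.$$
The algebras named in Theorem C lie in $\mathcal W^{\rm pol}$ and realize all these top-degree parts. So the theorem then follows by induction on degree.

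**Step 3: computing $A$.** Let $a\in A$ involve only variables with $k\le m$. Define derivations $D_\gamma$ by $D_\gamma x_{\alpha,k}=\delta_{km}(\gamma|\alpha)$.

As an element of $A_\beta$, the polynomial $a$ involves only generators of order at most $m$. The derivation $D_\beta$ kills all of these except $T^m(x_\beta^2)$, which it sends to $4x_\beta$. Hence
$$D_\beta a=x_\beta a_\beta,\qquad a_\beta\in A_\beta .$$

In case (i), $D_\beta a$ depends only on $\beta$ modulo $\mathfrak h_0$. It is therefore divisible by infinitely many non-proportional linear forms, so it is zero.

In case (ii), divisibility of $D_\gamma a$ by $x_\gamma$ is a closed condition on $[\gamma]\in\mathbb P(\mathfrak h)$, so it holds for all $\gamma\neq0$. Since $D_\gamma a$ is linear in $\gamma$, we get $D_\gamma a=x_\gamma a'$ with $a'$ independent of $\gamma$. Then $a'=a_\beta$ for all $\beta$, so $a'\in A$. If $\mathfrak h_0\neq0$, taking $0\ne\gamma\in\mathfrak h_0$ gives $a'=0$.

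Suppose $\mathfrak h_0\ne0$. In both cases all $D_\gamma a$ vanish. So the only variables of order $m$ in $a$ are the $x_{\kappa,m}$ with $\kappa\in\mathfrak h_0$. The coefficients of $a$ as a polynomial in these variables lie in $A$. Induction on $m$ finishes this case.

Suppose $\mathfrak h_0=0$. Then case (ii) holds. By induction on degree, $a'\in\mathbb C[Q,\dots,T^mQ]$. Let $a''$ be an antiderivative of $a'$ with respect to $T^mQ$. Since $D_\gamma T^mQ=x_\gamma$, the element $a-a''\in A$ involves no variables of order $m$. Induction on $m$ completes the proof. ∎
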